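\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}

\begin{document}
\title{\textbf{Sharp Lieb--Thirring inequalities\\ for Dirac operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove Lieb--Thirring inequalities with optimal constants for the eigenvalues in the gap of a massive Dirac operator with a real electric potential of arbitrary sign and size. On the line, the sharp non-relativistic inequality holds with no correction term for every exponent $\gamma\geq1/2$. In higher dimensions it holds with the semiclassical constant for $\gamma\geq3/2$, once an explicit quadratic term is added to the potential. We also identify the best leading constant in the two-term bound of Frank--Simon type for every $\gamma>0$ and $d\geq2$.
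\end{abstract}

\section{Introduction}

\subsection{Motivation and state of the art}
This paper is about bounds on sums of eigenvalues that are at the same time (a) relativistic, (b) valid at every coupling strength and (c) optimal in the constant.

Features (b) and (c) are well understood for Schr\"odinger operators. Let $L_{\gamma,d}$ be the best constant in the inequality of Lieb and Thirring~\cite{LT},
\begin{equation}\label{LT}
 \tr(-\Delta-v)_-^\gamma\leq L_{\gamma,d}\int_{\RR^d}v_+^{\gamma+d/2}\,\dd x .
\end{equation}
It is finite for $\gamma\geq1/2$ if $d=1$ and for $\gamma>0$ if $d\geq2$. It is never smaller than
\[
 L^{\cl}_{\gamma,d}:=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)},
\]
see~\cite{FLW}. Laptev and Weidl~\cite{LW} proved that $L_{\gamma,d}=L_{\gamma,d}^{\cl}$ for $\gamma\geq3/2$, and Hundertmark, Lieb and Thomas~\cite{HLT} found $L_{1/2,1}$. The remaining one-dimensional cases were settled recently in~\cite{RS,OAI1}. Further values are now known in high dimensions~\cite{high} and for small exponents in the plane~\cite{plane}.

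Less is known once (a) is required. The Dirac operator is not semibounded, its eigenvalues lie in a gap $(-m,m)$, and they can enter and leave the gap through both edges. In one dimension, Frank and Simon~\cite{FS} proved
\begin{equation}\label{FS}
 \sum_j(m-|\la_j|)^\gamma\leq C_1\,m^{d/2}\int_{\RR^d}|V|^{\gamma+d/2}\,\dd x+C_2\int_{\RR^d}|V|^{\gamma+d}\,\dd x
\end{equation}
for $\gamma\geq1/2$. Dolbeault, Gontier, Pizzichillo and Van Den Bosch~\cite{DGPV} obtained Lieb--Thirring inequalities in every dimension for potentials of one sign. Neither work gives optimal constants for sums. Optimal bounds have been studied for a \emph{single} eigenvalue, see~\cite{CLT,DGPV,GV}. To the best of our knowledge, the relativistic counterpart of the Laptev--Weidl theorem has remained open, as has the value of the best constant $C_1$ in~\eqref{FS}.

We address both questions. Our main tool is an identity which turns the square of the Dirac operator into a Schr\"odinger operator with a matrix-valued vector potential and no derivative of~$V$. The covariant derivative in it is of the kind introduced by Friedrich~\cite{Fr} for the first eigenvalue on a spin manifold. It is compatible with the induction in the dimension of~\cite{LW}, so sharp one-dimensional inequalities can be applied with no loss in the constant. For~\eqref{FS} we use the Birman--Schwinger principle.

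\subsection{Mathematical model}
Let $d\geq1$ and $m>0$. Let $\alpha_1,\dots,\alpha_d,\beta$ be mutually anticommuting Hermitian $N\times N$ matrices whose squares are the identity. The projections $P_\pm:=(1\pm\beta)/2$ then have rank $N/2$. With $p_j:=-\ii\partial_j$, the free Dirac operator
\[
 D_0:=\alpha\cdot p+m\beta
\]
is self-adjoint in $L^2(\RR^d,\CC^N)$ on the domain $H^1(\RR^d,\CC^N)$. It satisfies $D_0^2=-\Delta+m^2$, and its spectrum is $\RR\setminus(-m,m)$. We study $D_V:=D_0+V$, where $V$ is a real-valued function.

If $d\geq2$, we assume that $V\in L^q(\RR^d)$ for some finite $q>d$. Recall the Kato--Seiler--Simon inequality for Schatten norms~\cite[Thm.~4.1]{Simon},
\begin{equation}\label{KSS}
 \|f(x)g(p)\|_{\mathfrak S_r}^r\leq(2\pi)^{-d}\|f\|_r^r\|g\|_r^r,\qquad 2\leq r<\infty .
\end{equation}
It shows that $V(D_0-\ii)^{-1}$ is compact, with norm at most $C\|V\|_q$. Hence $D_V$ is self-adjoint on $H^1$ and its spectrum in $(-m,m)$ is discrete.

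If $d=1$, we allow $V\in L^q(\RR)$ with $1\leq q<\infty$ and use the standard gauge transformation. Writing $\alpha=\alpha_1$, we set
\begin{equation}\label{gauge}
 U(x):=\exp\Big(\ii\alpha\int_0^xV(t)\,\dd t\Big),\qquad M:=m\,U\beta U^*,\qquad D_V:=U^*(\alpha p+M)U .
\end{equation}
This operator is self-adjoint on $U^*H^1$ and acts as $\alpha p+m\beta+V$. For $q\geq2$ its domain is $H^1$.

Throughout, $\la_j$ are the eigenvalues of $D_V$ in $(-m,m)$, repeated according to multiplicity. We write $A_\pm:=(|A|\pm A)/2$, inner products are antilinear in the first argument, and
\[
 s:=\gamma+\frac d2 .
\]

\subsection{Main results}
The constants are expressed through the non-increasing function
\begin{equation}\label{r}
 r_\gamma:=\begin{cases}
 2\Big(\dfrac{\gamma-1/2}{\gamma+1/2}\Big)^{\gamma-1/2}&\text{if }1/2\leq\gamma\leq3/2,\\[1.5ex]
 1&\text{if }\gamma\geq3/2 .
 \end{cases}
\end{equation}
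Here $r_{1/2}=2$ and $r_1=2/\sqrt3$. By~\cite{HLT,LW,RS,OAI1}, one has $L_{\gamma,1}=r_\gamma L^{\cl}_{\gamma,1}$. We begin with the line.

\begin{Theorem}\label{thm:1d}
Let $d=1$, $\gamma\geq1/2$ and $V\in L^{\gamma+1/2}(\RR)$. Then the spectrum of $D_V$ in $(-m,m)$ is discrete and
\begin{equation}\label{main.1d}
 \sum_j(m^2-\la_j^2)^\gamma\leq\frac N2\,r_\gamma L^{\cl}_{\gamma,1}\int_\RR\big(2m|V|\big)^{\gamma+1/2}\,\dd x .
\end{equation}
The constant is optimal.
\end{Theorem}

For $N=2$, the exponents $\gamma=1$ and $\gamma=3/2$ give
\[
 \sum_j(m^2-\la_j^2)\leq\frac{4}{3\sqrt3\,\pi}\int_\RR(2m|V|)^{3/2}\,\dd x,
 \qquad
 \sum_j(m^2-\la_j^2)^{3/2}\leq\frac{3m^2}{4}\int_\RR V^2\,\dd x .
\]
Since $m-|\la|\leq(m^2-\la^2)/m$ in the gap, Theorem~\ref{thm:1d} also shows that the second term in~\eqref{FS} can be dropped when $d=1$.

In higher dimensions the following bound holds.

\begin{Theorem}\label{thm:d}
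Let $d\geq2$, $\gamma\geq1/2$ and $V\in L^{s}(\RR^d)\cap L^{2s}(\RR^d)$. Then
\begin{equation}\label{main.d}
 \sum_j(m^2-\la_j^2)^\gamma\leq r_\gamma r_{\gamma+1/2}\,L^{\cl}_{\gamma,d}\int_{\RR^d}\tr_{\CC^N}\big((d-1)V^2-2m\beta V\big)_+^{s}\,\dd x .
\end{equation}
For $\gamma\geq3/2$ the constant in front of the integral equals $L^{\cl}_{\gamma,d}$ and is optimal.
\end{Theorem}

Explicitly, the integrand in~\eqref{main.d} is
\begin{equation}\label{integrand}
 \frac N2\Big[\big((d-1)V^2+2m|V|\big)^s+\big((d-1)V^2-2m|V|\big)_+^s\Big].
\end{equation}
The second summand vanishes wherever $|V|\leq2m/(d-1)$. No derivative of $V$ and no supremum norm enters the bound.

\begin{Remark}
For $1/2\leq\gamma<3/2$ we do not claim that the constant in~\eqref{main.d} is optimal. By Theorem~\ref{thm:opt} below, it exceeds the optimal one by a factor of at most $4/\sqrt3$, and of at most $2/\sqrt3$ if $\gamma\geq1$.
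\end{Remark}

The third theorem concerns distances to the essential spectrum. It covers all $\gamma>0$ and needs less integrability of $V$. The price is an arbitrarily small loss in the leading constant.

\begin{Theorem}\label{thm:dist}
Let $d\geq2$, $\gamma>0$, $d<q<\infty$ and $V\in L^s(\RR^d)\cap L^q(\RR^d)$. For every $0<\delta\leq1/2$,
\begin{equation}\label{main.dist}
\begin{aligned}
 \sum_j(m-|\la_j|)^\gamma\leq{}&\Big(\frac{1+\delta}{1-\delta}\Big)^{s}\,\frac N2\,L_{\gamma,d}\,(2m)^{d/2}\int_{\RR^d}|V|^{s}\,\dd x\\
 &+N c_{d,q}\Big(\frac2{\delta^2}\Big)^{q}m^{\gamma+d-q}\int_{\RR^d}|V|^q\,\dd x,
\end{aligned}
\end{equation}
where $c_{d,q}:=(4\pi)^{-d/2}\,\Gamma\big(\frac{q-d}2\big)/\Gamma\big(\frac q2\big)$.
\end{Theorem}

The choice $q=\gamma+d$, together with Theorem~\ref{thm:opt}, gives the following.

\begin{Corollary}\label{cor}
Let $d\geq2$ and $\gamma>0$. The infimum of all $C_1$ for which~\eqref{FS} holds with some $C_2$ independent of $V$ is
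\[
 \frac N2\,2^{d/2}\,L_{\gamma,d}.
\]
\end{Corollary}

\begin{Remark}\label{rem:pure}
One may ask for a bound by $C\int(m|V|)^s$ alone when $d\geq2$. For $\gamma>d/2$, such a bound follows from Theorem~\ref{thm:dist} with $q=s$ and from $m^2-\la^2\leq2m(m-|\la|)$. For $\gamma<d/2$ it is false for every $C$, as shown in Section~\ref{sec:opt}. We do not know whether the term $(d-1)V^2$ in~\eqref{main.d} can be omitted for large $\gamma$ without increasing the constant.
\end{Remark}

\subsection{Organization of the paper}
Section~\ref{sec:square} contains the identity for $D_V^2$. Section~\ref{sec:BS} provides a Birman--Schwinger bound in the gap. The inequalities are proved in Section~\ref{sec:proofs}, and all assertions of optimality in Section~\ref{sec:opt}.

\section{The square of the Dirac operator}\label{sec:square}
The left-hand sides of~\eqref{main.1d} and~\eqref{main.d} equal $\tr(D_V^2-m^2)_-^\gamma$. The next lemma computes the quadratic form of this operator.

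\begin{Lemma}\label{lem:square}
Let $d\geq1$, let $V$ be bounded, and put $W:=(d-1)V^2-2m\beta V$. Then, for all $\psi\in H^1(\RR^d,\CC^N)$,
\begin{equation}\label{identity}
 \|D_V\psi\|^2-m^2\|\psi\|^2=\sum_{j=1}^d\|(p_j+\alpha_jV)\psi\|^2-(\psi,W\psi).
\end{equation}
\end{Lemma}
\begin{proof}
From $\|D_0\psi\|^2=\|\nabla\psi\|^2+m^2\|\psi\|^2$ we get
\[
 \|D_V\psi\|^2-m^2\|\psi\|^2=\|\nabla\psi\|^2+2\Rea(\alpha\cdot p\,\psi,V\psi)+\|V\psi\|^2+2m(\psi,\beta V\psi).
\]
Each $\alpha_j$ is Hermitian and unitary, so
\[
 \sum_{j=1}^d\|(p_j+\alpha_jV)\psi\|^2=\|\nabla\psi\|^2+2\Rea(\alpha\cdot p\,\psi,V\psi)+d\,\|V\psi\|^2 .
\]
Subtracting gives~\eqref{identity}.
\end{proof}

On the line, the vector potential $\alpha V$ is removed by~\eqref{gauge}. We record this for the full class of potentials.

\begin{Lemma}\label{lem:square1}
Let $d=1$ and $V\in L^q(\RR)$ with $1\leq q<\infty$. Then
\[
 U(D_V^2-m^2)U^*=-\frac{\dd^2}{\dd x^2}+2VM
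\]
in the sense of quadratic forms on $H^1(\RR,\CC^N)$.
\end{Lemma}
\begin{proof}
The matrix $M$ is Hermitian and anticommutes with $\alpha$. It is locally absolutely continuous, with $M^2=m^2$ and $M'=2\ii V\alpha M$. Hence $G:=\ii\alpha M$ is Hermitian and bounded, and $G'=-2VM$.

For $\varphi\in H^1$ we have $\varphi\in L^2\cap L^\infty$, so $V|\varphi|^2$ is integrable. Integration by parts gives
\[
 2\Rea(\alpha p\varphi,M\varphi)=2\Rea(\varphi',G\varphi)=-(\varphi,G'\varphi)=2(\varphi,VM\varphi).
\]
Therefore $\|(\alpha p+M)\varphi\|^2-m^2\|\varphi\|^2=\|\varphi'\|^2+2(\varphi,VM\varphi)$.
\end{proof}

\section{The Birman--Schwinger principle}\label{sec:BS}
In this section $d\geq2$ and $V\in L^q(\RR^d)$ with $q>d$. For a compact operator $K\geq0$, let $n(t;K)$ be the number of its eigenvalues larger than $t$. Put
\[
 E:=|D_0|=\sqrt{p^2+m^2},\qquad \Lambda_\pm:=\tfrac12\big(1\pm D_0E^{-1}\big).
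\]
For $0<\la<m$ we define the Birman--Schwinger operators
\[
 K_\pm(\la):=V_\mp^{1/2}\,\Lambda_\pm(E-\la)^{-1}\,V_\mp^{1/2}.
\]
They are non-negative, and they are compact by~\eqref{KSS}.

The next lemma separates the two edges of the gap. It is close in spirit to the decoupling in~\cite{FS} and to the comparison with the no-pair operator in~\cite{GLS}.

\begin{Lemma}\label{lem:BS}
For $0<\la<m$,
\[
 \#\{j:|\la_j|<\la\}\leq n\big(1;K_+(\la)\big)+n\big(1;K_-(\la)\big).
\]
\end{Lemma}
\begin{proof}
Put $X_\pm:=V_\mp^{1/2}\Lambda_\pm(E-\la)^{-1/2}$. Then $K_\pm(\la)=X_\pm X_\pm^*$, so $n(1;K_\pm(\la))=n(1;X_\pm^*X_\pm)$.

Let $\mathcal F\subset H^1$ be the span of the eigenfunctions with $|\la_j|<\la$. For $\psi\in\mathcal F$, write $\psi_\pm:=\Lambda_\pm\psi$ and $f_\pm:=(E-\la)^{1/2}\psi_\pm$. Suppose that the claim fails. Then there is a non-zero $\psi\in\mathcal F$ such that, for both signs, $f_\pm$ is orthogonal to all eigenvectors of $X_\pm^*X_\pm$ with eigenvalue larger than $1$. For this $\psi$,
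\[
 (\psi_\pm,V_\mp\psi_\pm)=\|X_\pm f_\pm\|^2\leq\|f_\pm\|^2=(\psi_\pm,(E-\la)\psi_\pm).
\]
Since $V$ is real, $(\psi_+,V\psi_-)-(\psi_-,V\psi_+)$ is purely imaginary. Consequently
\[
 \Rea(\psi_+-\psi_-,D_V\psi)=(\psi_+,(E+V)\psi_+)+(\psi_-,(E-V)\psi_-)\geq\la\|\psi\|^2 .
\]
As $\|\psi_+-\psi_-\|=\|\psi\|$, we get $\|D_V\psi\|\geq\la\|\psi\|$. This is impossible for a non-zero $\psi\in\mathcal F$.
\end{proof}

We also need to compare $\Lambda_\pm(E-\la)^{-1}$ with the non-relativistic resolvent while keeping the correct number of spin components.

\begin{Lemma}\label{lem:symbol}
For $e>0$ and $0<\delta\leq1/2$,
\begin{equation}\label{symbol}
 \frac{\Lambda_\pm}{E-m+e}\leq(1+\delta)\,\frac{P_\pm}{p^2/(2m)+e}+\frac{2}{\delta E}.
\end{equation}
\end{Lemma}
\begin{proof}
We fix $p\in\RR^d$ and argue with matrices. Put $T:=E-m$. By the anticommutation relations,
\[
 (\Lambda_\pm-P_\pm)^2=\frac14\Big(\frac{p^2}{E^2}+\Big(1-\frac mE\Big)^2\Big)=\frac{T}{2E}.
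\]
Since $|\Lambda_\pm u|^2\leq(1+\delta)|P_\pm u|^2+(1+\delta^{-1})|(\Lambda_\pm-P_\pm)u|^2$ for $u\in\CC^N$, it follows that
\[
 \frac{\Lambda_\pm}{T+e}\leq(1+\delta)\frac{P_\pm}{T+e}+\frac{1+\delta^{-1}}{2E}.
\]
Next, $p^2/(2m)=T+T^2/(2m)$, and therefore
\[
 \frac1{T+e}-\frac1{p^2/(2m)+e}=\frac{T^2/(2m)}{(T+e)\,\big(T+T^2/(2m)+e\big)}\leq\frac1{2m+T}\leq\frac1E .
\]
Finally, $1+\delta+(1+\delta^{-1})/2\leq2/\delta$ for $\delta\leq1/2$.
\end{proof}

\section{Proofs}\label{sec:proofs}
We rely on the sharp Lieb--Thirring inequality on the line for matrix-valued potentials.

\begin{Lemma}[Matrix Lieb--Thirring inequality]\label{lem:matrix}
Let $\sigma\geq1/2$, and let $Q$ be a measurable function on $\RR$ whose values are non-negative matrices of any fixed size. If $\tr Q^{\sigma+1/2}$ is integrable, then
\begin{equation}\label{matrixLT}
 \tr\Big(-\frac{\dd^2}{\dd t^2}-Q\Big)_-^\sigma\leq r_\sigma L^{\cl}_{\sigma,1}\int_\RR\tr Q(t)^{\sigma+1/2}\,\dd t .
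\end{equation}
\end{Lemma}

This is proved in~\cite{LW} for $\sigma\geq3/2$, in~\cite{HLW} for $\sigma=1/2$ and in~\cite{RS} for $\sigma=1$. For the other $\sigma\in(1/2,3/2)$, see~\cite{OAI2}. In particular, our results for $\gamma\geq3/2$ use only the case treated in~\cite{LW}.

Inequality~\eqref{matrixLT} extends to bounded, norm-continuous functions $Q$ whose values are non-negative compact operators on a separable Hilbert space. Indeed, let $\Pi_n$ be finite-rank projections increasing to the identity, and apply it to $\Pi_nQ\Pi_n$. One has $\tr(\Pi_nQ\Pi_n)^{\sigma+1/2}\leq\tr Q^{\sigma+1/2}$. On the left, one passes to the limit by the min-max principle, applying $\Pi_n$ to a finite-dimensional trial space.

\subsection{Proof of Theorem~\ref{thm:1d}}
The eigenvalues of the matrix $M(x)$ are $\pm m$, each of multiplicity $N/2$. Thus $Q:=(2VM)_-$ satisfies
\[
 \tr Q^{\gamma+1/2}=\frac N2\,(2m|V|)^{\gamma+1/2}.
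\]
By Lemma~\ref{lem:square1}, $U(D_V^2-m^2)U^*\geq-\dd^2/\dd x^2-Q$. The min-max principle and Lemma~\ref{lem:matrix} bound $\tr(D_V^2-m^2)_-^\gamma$ by the right-hand side of~\eqref{main.1d}. Since this trace is finite, the spectrum in the gap is discrete, and~\eqref{main.1d} follows.\qed

\subsection{Proof of Theorem~\ref{thm:d}}
First let $V\in C_0^\infty(\RR^d)$, and let $W$ be as in Lemma~\ref{lem:square}. For $0\leq k\leq d$ and $y\in\RR^k$, we freeze the first $k$ variables at $y$ and consider
\[
 h_k(y):=\sum_{j=k+1}^d\big(p_j+\alpha_jV(y,\cdot)\big)^2-W(y,\cdot)
 \qquad\text{in }\mathcal H_k:=L^2(\RR^{d-k},\CC^N).
\]
Here $\mathcal H_d=\CC^N$ and $h_d(y)=-W(y)$. By Lemma~\ref{lem:square}, $h_0=D_V^2-m^2$.

For $k<d$, the operator $h_k(y)$ is a relatively compact perturbation of $-\Delta$. It is bounded below by $-\|W\|_\infty$, is continuous in $y$ in the norm-resolvent sense, and equals $-\Delta$ for large $|y|$. Hence, for $1\leq k\leq d$, the map $y\mapsto h_k(y)_-$ is norm-continuous and compactly supported, and its values are compact operators.

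We claim that, for $0\leq k<d$ and $\sigma\geq1/2$,
\begin{equation}\label{step}
 \tr h_k(y)_-^\sigma\leq r_\sigma L^{\cl}_{\sigma,1}\int_\RR\tr h_{k+1}(y,t)_-^{\sigma+1/2}\,\dd t .
\end{equation}
To see this, write $t=x_{k+1}$ and identify $\mathcal H_k$ with $L^2(\RR,\mathcal H_{k+1})$. For $\psi\in H^1(\RR^{d-k},\CC^N)$, the quadratic form of $h_k(y)$ satisfies
\begin{equation}\label{drop}
 h_k(y)[\psi]\geq\int_\RR\Big(\big\|(p_{k+1}+\alpha_{k+1}V)\psi(t)\big\|^2_{\mathcal H_{k+1}}
 -\big(\psi(t),h_{k+1}(y,t)_-\,\psi(t)\big)_{\mathcal H_{k+1}}\Big)\dd t .
\end{equation}
Define unitary multiplication operators in $\mathcal H_{k+1}$ by
\[
 \mathcal U(t):=\exp\Big(\ii\alpha_{k+1}\int_0^tV(y,\tau,\cdot)\,\dd\tau\Big),
\]
and put $\varphi(t):=\mathcal U(t)\psi(t)$. Then $\varphi\in H^1(\RR,\mathcal H_{k+1})$ and $-\ii\varphi'=\mathcal U\,(p_{k+1}+\alpha_{k+1}V)\psi$. The right-hand side of~\eqref{drop} is therefore the quadratic form, evaluated at $\varphi$, of
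\[
 -\frac{\dd^2}{\dd t^2}-Q(t),\qquad Q(t):=\mathcal U(t)\,h_{k+1}(y,t)_-\,\mathcal U(t)^* .
\]
The unitary $\mathcal U(t)$ does not commute with $h_{k+1}(y,t)$, but this plays no role: only the eigenvalues of $Q(t)$ enter~\eqref{matrixLT}. The min-max principle and the operator-valued form of Lemma~\ref{lem:matrix} now give~\eqref{step}.

Apply~\eqref{step} with $\sigma=\gamma+k/2$, successively for $k=0,\dots,d-1$. This yields
\[
 \tr(D_V^2-m^2)_-^\gamma\leq\prod_{k=0}^{d-1}\big(r_{\gamma+k/2}\,L^{\cl}_{\gamma+k/2,1}\big)\int_{\RR^d}\tr_{\CC^N}W(x)_+^s\,\dd x .
\]
The product of the semiclassical constants telescopes to $L^{\cl}_{\gamma,d}$. Moreover, $r_{\gamma+k/2}=1$ for $k\geq2$. This proves~\eqref{main.d} for $V\in C_0^\infty$.

For general $V$, choose real $V_n\in C_0^\infty$ converging to $V$ in $L^s\cap L^{2s}$. Since $2s>d$, we have $\|(V_n-V)(D_0-\ii)^{-1}\|\to0$. Thus $D_{V_n}\to D_V$ in the norm-resolvent sense. The function $f(\la):=(m^2-\la^2)_+^\gamma$ is continuous with compact support, so $f(D_{V_n})\to f(D_V)$ in norm. By Fatou's lemma,
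\[
 \tr f(D_V)\leq\liminf_{n\to\infty}\tr f(D_{V_n}).
\]
The integrand~\eqref{integrand} is a continuous function of $V$ bounded by $C(|V|^s+|V|^{2s})$. Hence the right-hand sides of~\eqref{main.d} converge, which completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:dist}}
Let $0<e<m$ and $v:=V_\mp$. By Lemma~\ref{lem:symbol}, $K_\pm(m-e)\leq A+B$, where
\[
 A:=(1+\delta)\,v^{1/2}\Big(\frac{p^2}{2m}+e\Big)^{-1}v^{1/2}\,P_\pm,
 \qquad
 B:=\frac2\delta\,v^{1/2}E^{-1}v^{1/2}.
\]
Ky Fan's inequality gives
\[
 n(1;K_\pm(m-e))\leq n(1-\delta;A)+n(\delta;B).
\]

Put $\kappa:=(1+\delta)/(1-\delta)$. By the Birman--Schwinger principle for Schr\"odinger operators, $n(1-\delta;A)$ is $N/2$ times the number of eigenvalues below $-e$ of the scalar operator $-\Delta/(2m)-\kappa v$. Hence, by~\eqref{LT},
\[
 \gamma\int_0^m e^{\gamma-1}\,n(1-\delta;A)\,\dd e\leq\frac N2\tr\Big(-\frac{\Delta}{2m}-\kappa v\Big)_-^\gamma
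 \leq\frac N2\,L_{\gamma,d}\,(2m)^{d/2}\kappa^s\int_{\RR^d}v^s\,\dd x .
\]
The operator $B$ does not depend on $e$. From~\eqref{KSS} with $r=2q$,
\[
 n(\delta;B)\leq\delta^{-q}\tr B^q
 \leq N\Big(\frac2{\delta^2}\Big)^q\int_{\RR^d}\frac{(2\pi)^{-d}\,\dd p}{(p^2+m^2)^{q/2}}\int_{\RR^d}v^q\,\dd x
 =N\Big(\frac2{\delta^2}\Big)^q c_{d,q}\,m^{d-q}\int_{\RR^d}v^q\,\dd x .
\]
It remains to write
\[
 \sum_j(m-|\la_j|)^\gamma=\gamma\int_0^m e^{\gamma-1}\,\#\{j:|\la_j|<m-e\}\,\dd e,
\]
to use Lemma~\ref{lem:BS}, and to add the contributions of $V_-$ and $V_+$.\qed

\section{Optimality}\label{sec:opt}
Replacing $(m,V)$ by $(tm,tV(t\,\cdot))$, with $t>0$, multiplies every $\la_j$ by $t$. All inequalities in this paper are homogeneous under this change. Thus an inequality that holds for one mass and all potentials holds for every mass, and we may test it by varying $m$.

\begin{Theorem}\label{thm:opt}
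Let $\gamma\geq1/2$ if $d=1$ and $\gamma>0$ if $d\geq2$. All potentials below range over the real functions in $C_0^\infty(\RR^d)$.
\begin{itemize}
\item[(i)] If, for all $V$,
\[
 \sum_j(m^2-\la_j^2)^\gamma\leq C\int_{\RR^d}\tr_{\CC^N}\big((d-1)V^2-2m\beta V\big)_+^s\,\dd x,
\]
then $C\geq L_{\gamma,d}$.
\item[(ii)] If $q>s$ and, for all $V$,
\[
 \sum_j(m-|\la_j|)^\gamma\leq C\,\frac N2\,(2m)^{d/2}\int_{\RR^d}|V|^s\,\dd x+C'm^{\gamma+d-q}\int_{\RR^d}|V|^q\,\dd x,
\]
then $C\geq L_{\gamma,d}$.
\item[(iii)] If $\gamma<d/2$, there is no constant $C$ such that $\sum_j(m^2-\la_j^2)^\gamma\leq C\int_{\RR^d}(m|V|)^s\,\dd x$ for all $V$.
\end{itemize}
\end{Theorem}

Recall that $L_{\gamma,1}=r_\gamma L^{\cl}_{\gamma,1}$ and $L_{\gamma,d}\geq L^{\cl}_{\gamma,d}$. Part (i) therefore gives the optimality stated in Theorems~\ref{thm:1d} and~\ref{thm:d}. Part (ii) completes the proof of Corollary~\ref{cor}, and part (iii) was announced in Remark~\ref{rem:pure}.

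\begin{proof}
Fix $0\leq v\in C_0^\infty(\RR^d)$, put $V:=-v/(2m)$, and let $m\to\infty$. Let $\mathcal S$ be the span of finitely many eigenfunctions of $-\Delta-v$ with negative eigenvalues. For $\psi\in\mathcal S\otimes P_+\CC^N$ we have $2m\beta V\psi=-v\psi$. Lemma~\ref{lem:square} then gives
\[
 \|D_V\psi\|^2-m^2\|\psi\|^2=\|\nabla\psi\|^2-(\psi,v\psi)+O(m^{-1})\|\psi\|^2,
\]
uniformly on this finite-dimensional space. Since $\mathcal S$ is arbitrary, the min-max principle implies
\begin{equation}\label{liminf}
 \liminf_{m\to\infty}\sum_j(m^2-\la_j^2)^\gamma\geq\frac N2\,\tr(-\Delta-v)_-^\gamma .
\end{equation}

In (i), the right-hand side tends to $C\frac N2\int v^s$. In (ii), we multiply by $(2m)^\gamma$ and use $2m(m-|\la|)\geq m^2-\la^2$. The right-hand side becomes $C\frac N2\int v^s+O(m^{2s-2q})$, which has the same limit.

In both cases,~\eqref{liminf} shows that~\eqref{LT} holds with the constant $C$ for every non-negative $v\in C_0^\infty$. By density and lower semicontinuity, it holds for every non-negative $v\in L^s$. Hence $C\geq L_{\gamma,d}$.

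For (iii), we let $m\to0$. Choose a non-zero real $\chi_0\in C_0^\infty(\RR^d)$ and a unit vector $u\in\CC^N$ with $\alpha_1u=u$. Put
\[
 \chi:=\mathrm{e}^{\ii x_1}\chi_0\,u,\qquad\varphi:=\alpha\cdot p\,\chi .
\]
Fix $0\leq w\in C_0^\infty(\RR^d)$ with $w=1$ on the support of $\chi$. The operator $K:=w^{1/2}D_0^{-1}w^{1/2}$ is compact and self-adjoint. By dominated convergence in momentum space,
\[
 (\varphi,K\varphi)=\Big(\chi,\frac{p^2(\alpha\cdot p-m\beta)}{p^2+m^2}\,\chi\Big)\longrightarrow(\chi,\alpha\cdot p\,\chi)=\|\chi_0\|^2>0
 \qquad\text{as }m\to0 .
\]
So the largest eigenvalue $\mu_m$ of $K$ is bounded below by a positive constant for small $m$.

If $Kf=\mu_mf$ with $f\neq0$, then $\psi:=D_0^{-1}w^{1/2}f$ is a non-zero solution in $H^1$ of $D_V\psi=0$, with $V:=-w/\mu_m$. For this potential, the left-hand side in (iii) is at least $m^{2\gamma}$, while the right-hand side is $O(m^{\gamma+d/2})$. This is a contradiction when $\gamma<d/2$.
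\end{proof}

\begin{thebibliography}{99}
\bibitem{CLT} J.-C.~Cuenin, A.~Laptev and C.~Tretter, \emph{Eigenvalue estimates for non-selfadjoint Dirac operators on the real line}, Ann. Henri Poincar\'e \textbf{15} (2014), 707--736.
\bibitem{DGPV} J.~Dolbeault, D.~Gontier, F.~Pizzichillo and H.~Van Den Bosch, \emph{Keller and Lieb--Thirring estimates of the eigenvalues in the gap of Dirac operators}, Rev. Mat. Iberoam. \textbf{40} (2024), 649--692.
\bibitem{FLW} R.~L.~Frank, A.~Laptev and T.~Weidl, \emph{Schr\"odinger operators: eigenvalues and Lieb--Thirring inequalities}, Cambridge University Press, 2023.
\bibitem{FS} R.~L.~Frank and B.~Simon, \emph{Critical Lieb--Thirring bounds in gaps and the generalized Nevai conjecture for finite gap Jacobi matrices}, Duke Math. J. \textbf{157} (2011), 461--493.
\bibitem{Fr} Th.~Friedrich, \emph{Der erste Eigenwert des Dirac-Operators einer kompakten, Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math. Nachr. \textbf{97} (1980), 117--146.
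\bibitem{GV} D.~Gontier and H.~Van Den Bosch, \emph{The Keller problem for the lowest positive eigenvalue of Dirac operators with Lorentz scalar potentials}, arXiv:2610.36240 (2026).
\bibitem{GLS} M.~Griesemer, R.~T.~Lewis and H.~Siedentop, \emph{A minimax principle for eigenvalues in spectral gaps: Dirac operators with Coulomb potentials}, Doc. Math. \textbf{4} (1999), 275--283.
\bibitem{HLW} D.~Hundertmark, A.~Laptev and T.~Weidl, \emph{New bounds on the Lieb--Thirring constants}, Invent. Math. \textbf{140} (2000), 693--704.
\bibitem{HLT} D.~Hundertmark, E.~H.~Lieb and L.~E.~Thomas, \emph{A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator}, Adv. Theor. Math. Phys. \textbf{2} (1998), 719--731.
\bibitem{LW} A.~Laptev and T.~Weidl, \emph{Sharp Lieb--Thirring inequalities in high dimensions}, Acta Math. \textbf{184} (2000), 87--111.
\bibitem{LT} E.~H.~Lieb and W.~E.~Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in: Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.
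\bibitem{OAI1} OpenAI, \emph{Sharp one-dimensional Lieb--Thirring constants}, preprint (2026), github.com/openai/math.
\bibitem{OAI2} OpenAI, \emph{Equality cases in the sharp one-dimensional matrix Lieb--Thirring inequality}, preprint (2026), github.com/openai/math.
\bibitem{RS} L.~Read and M.~R.~Schulz, \emph{The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478 (2026).
\bibitem{Simon} B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., American Mathematical Society, 2005.
\bibitem{high} \emph{Sharp Lieb--Thirring inequalities via compensated dimensional lifting}, arXiv:2612.37724 (2026).
\bibitem{plane} \emph{The sharp Lieb--Thirring inequality in two dimensions at small exponents}, arXiv:2612.36743 (2026).
\end{thebibliography}

\end{document}
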